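\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\hess}{Hess}

\setlist[enumerate,1]{label={(\alph*)}}

\newtheorem{tm}{Theorem}[section]
\newtheorem{lm}[tm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[tm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[tm]{Remark}

\title[J-holomorphic curves in bounded geometry]{A short proof of the gradient and cylinder inequalities in bounded geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Groman and Solomon proved that $J$-holomorphic curves satisfy the gradient and cylinder inequalities with uniform constants when the symplectic manifold and the Lagrangian boundary condition have bounded geometry. We give a short proof, in which the metric is never modified and both estimates come from one computation with the energy density. It requires a bound on only one derivative of $J$, and on no derivatives of the curvature or the second fundamental form.
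\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Let $L$ be a Lagrangian submanifold of a symplectic manifold $(M,\omega)$, and let $J$ be an $\omega$-tame almost complex structure. We equip $M$ with the metric
\[
g_J(v,w)=\tfrac12\big(\omega(v,Jw)+\omega(w,Jv)\big)
\]
and write $E(u;U)=\frac12\int_U|du|^2$. For compact $M$ and $L$, the local theory of $J$-holomorphic maps rests on two estimates \cite[Ch.~4]{MS}. Put $U_r=\{z\in\C:|z|<r,\ \operatorname{Im}z\geq0\}$. The \emph{gradient inequality} says that every $J$-holomorphic map $u:(U_{2r},U_{2r}\cap\R)\to(M,L)$ satisfies
\begin{equation}\label{eqGrad}
E(u;U_{2r})<\delta_1\qquad\Rightarrow\qquad\sup_{U_r}|du|^2\leq\frac{c_1}{r^2}E(u;U_{2r}).
\end{equation}
Put $S^1=\R/2\pi\mathbb{Z}$ and $I_a=[-a,a]\times S^1$. The \emph{cylinder inequality} says that every $J$-holomorphic map $u:I_a\to M$ satisfies, for $c_2\leq T\leq a$,
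\begin{equation}\label{eqCyl}
E(u;I_a)<\delta_2\qquad\Rightarrow\qquad E(u;I_{a-T})\leq e^{-c_3T}E(u;I_a).
\end{equation}
It has counterparts for strips and cylinders with boundary on $L$, which are included in Theorem~\ref{tmCyl}.

Groman and Solomon \cite{GS} extended these estimates to noncompact $M$ and $L$. Our purpose is to prove their theorem directly.

We write $R$ for the curvature of $g_J$, $i$ for its injectivity radius, $B$ for the second fundamental form of $L$, and $\|\cdot\|_m$ for the $C^m$ norm. As in \cite{GS}, a submanifold $Y$ of a Riemannian manifold $X$ is called \emph{$\epsilon$-Lipschitz} if
\[
d_X(x,y)\geq\epsilon\min\{1,d_Y(x,y)\}\qquad\text{for all }x,y\in Y,
\]
and \emph{Lipschitz} if this holds for some $\epsilon>0$. Here $d_Y=\infty$ between different components.

\begin{tm}\label{tmMain}
Assume that $M$ and $L$ are complete, that $J$ is compatible with $\omega$ along $L$, that $L$ is Lipschitz, and that
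\begin{equation}\label{eqBounds}
\max\left\{\|R\|_0,\|J\|_1,\|B\|_0,\frac1i\right\}<\infty.
\end{equation}
Then \eqref{eqGrad} and \eqref{eqCyl} hold for some positive constants $c_1,c_2,c_3,\delta_1,\delta_2$.
\end{tm}

This contains \cite[Theorem 1.1]{GS}, which assumes bounds on $\|R\|_2$, $\|J\|_3$ and $\|B\|_2$. We also prove the more general form of that result, \cite[Theorem 2.8]{GS}, which is phrased in terms of thick-thin measures. See Theorem~\ref{tmThTh}. The constants are explicit and do not depend on the dimension.

Most of \cite{GS} is occupied with a uniform version of Frauenfelder's construction \cite{Fr} of a Hermitian metric in which $L$ is totally geodesic. This calls for estimates on the cut locus of $L$ and on higher derivatives of Jacobi fields. The cylinder inequality is then deduced from an isoperimetric inequality for the symplectic action, which in turn requires a bound on the injectivity radius of $L$.

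None of these steps is needed here. In the metric $g_J$ itself, the energy density $\lambda=\frac12|du|^2$ satisfies
\[
\Delta\lambda\geq|\nabla_t\partial_tu|^2-C\lambda^2,\qquad\text{and}\qquad|\partial_\nu\lambda|\leq C\lambda^{3/2}\ \text{ on the boundary}.
\]
If we discard the term $|\nabla_t\partial_tu|^2$, the reflection of $\lambda$ is subharmonic after an explicit correction, and \eqref{eqGrad} follows. If we keep this term, \eqref{eqCyl} follows. The reason is that a short curve must turn in order to close up, or to return to $L$ after leaving it orthogonally. The only outside results used for Theorem~\ref{tmMain} are the mean value inequality for subharmonic functions and the Hessian comparison theorem.

Several of the ideas are taken from earlier work. Wehrheim \cite{We} observed that a nonlinear bound on $\partial_\nu\lambda$ can take the place of Frauenfelder's metric, and she proved a general mean value inequality under such a bound. Given Lemma~\ref{lmDensity}, our Theorem~\ref{tmGrad} is, up to constants, a case of her inequality. Our proof of it is an abridgement of hers, with the same use of the Heinz trick and of a correction linear in the distance to the boundary. The interior part of Lemma~\ref{lmDensity} is the Gauss equation combined with the bound on the mean curvature of a $J$-holomorphic curve, as used by Fish \cite{Fi}. Deriving exponential decay from the convexity of an integral over slices is a standard method; see \cite{Fl,RS,CC} and \cite[Appendix B]{Ma}. What we add is a way to obtain this convexity, with uniform constants and without coordinates on $M$, from the same computation that gives the gradient inequality. The step that permits this is Lemma~\ref{lmTurn}. The auxiliary distance function in its proof is borrowed from the proof of \cite[Lemma 2.12]{GS}.

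\section{Thick-thin measure}
\subsection{Preliminaries on conformal geometry}
We recall the terminology of \cite[Section 2]{GS}. A Riemann surface $\Sigma$, with or without boundary, has a \textbf{complex double} $\Sigma_\C=\Sigma\cup_{\partial\Sigma}\overline\Sigma$. Its anti-holomorphic involution $z\mapsto\bar z$ has fixed set $\partial\Sigma$. A set $I\subset\Sigma_\C$ is \textbf{clean} if it is equal to $\bar I$ or disjoint from it.

A compact doubly connected surface $I$ is conformally equivalent to $I_a$ for a unique $a$. We put $Mod(I)=2a$ and let $C(T,T;I)\subset I$ be the subset corresponding to $I_{a-T}$.

Let $U$ carry a conformal metric $h$ with area form $\nu_h$, and let $\phi$ map $U$ biholomorphically onto the unit disk with $\phi(z)=0$. The \textbf{conformal radius} is $r_{conf}(U,z;h)=1/\|d\phi(z)\|_h$.

\begin{df}\label{dfThTh}
Let $\mu$ be a finite measure on $\Sigma$ with continuous density, reflected to $\Sigma_\C$. It is \textbf{thick-thin} with constants $c_1,c_2,c_3,\delta_1,\delta_2$ if it has the following two properties.
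\begin{enumerate}
\item\label{itDisk} Whenever $U\subset\Sigma_\C$ is biholomorphic to the unit disk, $U\cap\partial\Sigma$ is connected or empty, and $\mu(U)<\delta_1$, we have
\[
\frac{d\mu}{d\nu_h}(z)\,r_{conf}(U,z;h)^2\leq c_1\mu(U),\qquad z\in U.
\]
The left hand side does not depend on the conformal metric $h$.
\item\label{itAnn} Whenever $I\subset\Sigma_\C$ is clean and doubly connected, and $\mu(I)<\delta_2$, we have
\[
\mu(C(T,T;I))\leq e^{-c_3T}\mu(I),\qquad c_2<T<\tfrac12Mod(I).
\]
\end{enumerate}
\end{df}

\subsection{Conventions}
From now on, $M$ and $L$ are complete, $J$ is compatible with $\omega$ along $L$, and \eqref{eqBounds} holds. We allow $L=\emptyset$. Write $\ip{\cdot}{\cdot}$ for $g_J$, $\nabla$ for its Levi-Civita connection, and $Sec$ for its sectional curvature. Fix $K\geq1$ such that, for unit vectors $v,w$,
\[
|Sec|\leq K^2,\qquad|(\nabla_vJ)w|\leq K,\qquad|B(v,w)|\leq K,\qquad i\geq1/K.
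\]
Lipschitz constants $\epsilon$ are taken in $(0,1]$. By the definition of $g_J$, the endomorphism $J$ is orthogonal. Compatibility gives $\ip{v}{Jw}=-\omega(v,w)=0$ for $v,w\in TL$, so
\begin{equation}\label{eqPerp}
JTL\perp TL.
\end{equation}
The proofs make no further use of $\omega$.

Let $u:(\Sigma,\partial\Sigma)\to(M,L)$ be $J$-holomorphic, and smooth up to the boundary. In a holomorphic coordinate $z=s+it$, its partial derivatives satisfy $u_t=Ju_s$. Hence
\begin{equation}\label{eqConf}
\lambda:=\tfrac12|du|^2=|u_s|^2=|u_t|^2,\qquad\ip{u_s}{u_t}=0.
\end{equation}
The \textbf{energy measure} of $u$ is $\mu_u=\lambda\,ds\,dt$. We reflect it to $\Sigma_\C$ and still write $\lambda$ for its density in a holomorphic coordinate. This density is continuous, and it is smooth up to $\partial\Sigma$ from either side.

\subsection{The inequalities for the energy measure}
\begin{tm}\label{tmThTh}
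Let $\Sigma$ be compact and let $u:(\Sigma,\partial\Sigma)\to(M,L)$ be $J$-holomorphic. Assume one of the following.
\begin{enumerate}
\item\label{itLip} $L$ is $\epsilon$-Lipschitz.
\item\label{itComp} Every component of $L$ is $\epsilon$-Lipschitz, and $\partial\Sigma$ is totally geodesic and $\epsilon$-Lipschitz for a conformal metric $h$ on $\Sigma$ which either has constant curvature $\pm1$ or is flat of area $1$.
\end{enumerate}
Then $\mu_u$ is thick-thin with the constants
\[
c_1=41,\quad c_2=\frac5{\epsilon^2},\quad c_3=\frac1{80},\quad\delta_1=\frac1{2(40K)^2},\quad\delta_2=\frac{\epsilon^4}{(2000K)^2}.
\]
\end{tm}

\begin{rem}
This covers the four bounded settings of \cite[Definition 2.7]{GS}, and so it contains \cite[Theorem 2.8]{GS}. The first three settings fall under \ref{itLip}. Indeed, a compact $L$ is Lipschitz, since $d_M/d_L$ tends to $1$ at the diagonal and $d_M$ is bounded below away from it. The fourth falls under \ref{itComp}. There, as in the proof in \cite{GS}, one $\epsilon$ is understood to serve for all components and all domains.
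\end{rem}

At the end of this section we deduce Theorems~\ref{tmMain} and~\ref{tmThTh} from the next two estimates, which are proved in Section~\ref{secProof}. In both, $u:(\Sigma,\partial\Sigma)\to(M,L)$ is $J$-holomorphic and $\Sigma$ need not be compact.

\begin{tm}\label{tmGrad}
Let $D\subset\Sigma_\C$ be identified by a holomorphic coordinate with the disk $D_r(z_0)=\{|z-z_0|<r\}$, in such a way that $D\cap\partial\Sigma$ is a chord or is empty. Then
\[
\mu_u(D)<\frac1{(40K)^2}\qquad\Rightarrow\qquad\lambda(z_0)\leq\frac{8}{\pi r^2}\,\mu_u(D).
\]
\end{tm}

For the second estimate, let $a\geq2$ and $Z=(-a,a)\times S^1$. We consider three domains $\Sigma$:
\begin{itemize}
\item the \emph{cylinder} $Z$,
\item the \emph{strip} $(-a,a)\times[0,\pi]$,
\item the \emph{half cylinder} $[0,a)\times S^1$.
\end{itemize}
The last two have double $Z$, so $\mu_u$ is a measure on $Z$ in each case.

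\begin{tm}\label{tmCyl}
Let $\Sigma$ be one of these domains and let $\epsilon\in(0,1]$. If $\Sigma$ is the strip, assume that $u(\partial\Sigma)$ lies in an $\epsilon$-Lipschitz union $L'$ of components of $L$. Then, for $2\leq T\leq a$,
\[
\mu_u(Z)<\frac{\epsilon^4}{(2000K)^2}\qquad\Rightarrow\qquad\mu_u(I_{a-T})\leq e^{-T/80}\mu_u(Z).
\]
\end{tm}

\begin{rem}
Avoiding the symplectic action has an advantage besides brevity. When $J$ is only tame, bounds on $g_J$ and $J$ do not bound $\omega$. For example, let $\omega_0$ and $J$ be standard on $\C^2$, and take $\omega=\omega_0+\operatorname{Re}(z_1\,dz_1\wedge dz_2)$. Then $g_J$ is Euclidean, but the disk of radius $b$ about $(N,0)$ in $\R^2\subset\C^2$ has symplectic area $\pi Nb^2$. So a uniform isoperimetric inequality for the action, as in \cite[Lemma 2.10]{GS}, needs a bound on $\omega$ as well. Theorem~\ref{tmCyl} does not.
\end{rem}

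\begin{proof}[Proof of Theorem~\ref{tmMain}]
Take the constants of Theorem~\ref{tmThTh}. For $z\in U_r$, the disk $D_r(z)$ lies in the double of $U_{2r}$ and has measure at most $2E(u;U_{2r})$. If $E(u;U_{2r})<\delta_1$, Theorem~\ref{tmGrad} gives
\[
|du(z)|^2=2\lambda(z)\leq\frac{32}{\pi r^2}E(u;U_{2r}),
\]
which implies \eqref{eqGrad}. Inequality \eqref{eqCyl} is Theorem~\ref{tmCyl} for the cylinder.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tmThTh}]
We only have to bring the sets $U$ and $I$ of Definition~\ref{dfThTh} to standard form.

\emph{Disks.} If $U$ misses $\partial\Sigma$, apply Theorem~\ref{tmGrad} in the coordinate $\phi$ that defines the conformal radius. Otherwise, lift $U$ to $U'\subset X$, where $X$ is the universal cover of the component of $\Sigma_\C$ containing $U$. Let $\Gamma\subset U'$ correspond to $U\cap\partial\Sigma$, and let $\sigma$ be the lift of conjugation which fixes a chosen point of $\Gamma$. By uniqueness of lifts, $\sigma$ is an involution and fixes the connected set $\Gamma$ pointwise. By uniformization, we may identify $X$ with the unit disk, the plane or the sphere so that $\sigma(w)=\bar w$. Fixed points of $\sigma$ project to $\partial\Sigma$, so $\Gamma=U'\cap(\R\cup\{\infty\})$.

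Suppose $U'\subset\C$. Let $\rho$ be the Euclidean conformal radius of $U'$ at a point $z$. By the Koebe quarter theorem, $D_{\rho/4}(z)\subset U'$. Theorem~\ref{tmGrad} applies to this disk and gives
\[
\lambda(z)\rho^2\leq\frac{128}\pi\mu_u(U)\leq c_1\mu_u(U).
\]
If $X$ is the sphere and $U'$ omits a point of $\R\cup\{\infty\}$, a real M\"obius transformation reduces us to the case $U'\subset\C$. Finally, suppose $U'$ contains $\R\cup\{\infty\}$. The complement of $U'$ is connected, so $U'$ contains a hemisphere. The sphere then has measure at most $2\mu_u(U)<(40K)^{-2}$, and Theorem~\ref{tmGrad} with $r\to\infty$ shows that $\lambda$ vanishes on it. This proves property~\ref{itDisk} of Definition~\ref{dfThTh}.

\emph{Annuli.} Identify the interior of $I$ with $Z$, where $2a=Mod(I)$. We may assume $a>c_2$. If $I\cap\bar I=\emptyset$, then $I$ or $\bar I$ lies in $\Sigma\setminus\partial\Sigma$, and we apply Theorem~\ref{tmCyl} for the cylinder. If $I=\bar I$, then $Z$ meets $\partial\Sigma$ because it is connected. So conjugation is an anti-holomorphic automorphism of $Z$ with a fixed point. After a rotation, it is $(s,t)\mapsto(s,-t)$ or $(s,t)\mapsto(-s,t)$. Replacing $(s,t)$ by $(-s,-t)$ if necessary, we see that $Z\cap\Sigma$ is the strip or the half cylinder. Thus Theorem~\ref{tmCyl} applies, unless we are in case~\ref{itComp} and $Z\cap\Sigma$ is a strip whose sides lie on different components of $\partial\Sigma$.

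In that situation, every arc $\{s\}\times[0,\pi]$ has $h$-length at least $\epsilon$, and Gauss--Bonnet excludes curvature $+1$. If $h$ is flat, Cauchy--Schwarz gives $\epsilon^2\leq\pi\int_0^\pi|\partial_t|_h^2\,dt$ for each $s$. Integrating in $s$, we get $2a\epsilon^2\leq\pi Area(\Sigma;h)=\pi$. If $h$ is hyperbolic, it doubles to a hyperbolic metric on $\Sigma_\C$. By the Schwarz--Pick lemma, it is then bounded on $Z$ by the complete hyperbolic metric
\[
\Big(\frac{\pi}{2a}\Big)^2\frac{ds^2+dt^2}{\cos^2(\pi s/2a)},
\]
and the arc $s=0$ gives $\epsilon\leq\pi^2/2a$. Both conclusions contradict $a>5/\epsilon^2$.
\end{proof}

\section{Proof of Theorems~\ref{tmGrad} and~\ref{tmCyl}}\label{secProof}
\subsection{The energy density}
Write $\Delta=\partial_s^2+\partial_t^2$.

\begin{lm}\label{lmDensity}
In any holomorphic coordinate on $\Sigma$,
\begin{equation}\label{eqInt}
\Delta\lambda\geq|\nabla_tu_t|^2-6K^2\lambda^2.
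\end{equation}
Where $\partial\Sigma$ is a straight segment with unit normal $\nu$,
\begin{equation}\label{eqBdry}
|\partial_\nu\lambda|\leq2K\lambda^{3/2}.
\end{equation}
\end{lm}
\begin{proof}
From \eqref{eqConf} and $\nabla_su_t=\nabla_tu_s$, we obtain
\begin{equation}\label{eqFirst}
\tfrac12\lambda_s=\ip{\nabla_tu_s}{u_t},\qquad
\tfrac12\lambda_t=\ip{\nabla_su_t}{u_s}=-\ip{\nabla_su_s}{u_t}.
\end{equation}
To prove \eqref{eqBdry}, rotate the coordinate so that the segment is horizontal. Along it, $u_s$ is tangent to $L$, and $u_t=Ju_s$ is normal to $L$ by \eqref{eqPerp}. So $\lambda_t=-2\ip{B(u_s,u_s)}{u_t}$, which gives \eqref{eqBdry}.

To prove \eqref{eqInt}, put $\tau=\nabla_su_s+\nabla_tu_t$. Differentiating $u_s=-Ju_t$ and $u_t=Ju_s$, we find
\[
\tau=(\nabla_{u_t}J)u_s-(\nabla_{u_s}J)u_t,\qquad\text{so}\qquad|\tau|\leq2K\lambda.
\]
Now differentiate the first identity of \eqref{eqFirst} in $s$ and the second in $t$, and add. The third derivatives of $u$ combine to a curvature term:
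\begin{align*}
\tfrac12\Delta\lambda
&=\ip{(\nabla_s\nabla_t-\nabla_t\nabla_s)u_s}{u_t}+|\nabla_su_t|^2-\ip{\nabla_su_s}{\nabla_tu_t}\\
&\geq-K^2\lambda^2+|\nabla_tu_t|^2-\ip{\tau}{\nabla_tu_t}\\
&\geq-K^2\lambda^2+\tfrac12|\nabla_tu_t|^2-\tfrac12|\tau|^2.
\end{align*}
The bound on $\tau$ gives \eqref{eqInt}.
\end{proof}

\subsection{The gradient inequality}
\begin{proof}[Proof of Theorem~\ref{tmGrad}]
After a rigid motion of the coordinate, we have $D\cap\partial\Sigma=D\cap\R$. By the symmetry of $\mu_u$, the inequality $\Delta\lambda\geq-6K^2\lambda^2$ holds on both sides of $\R$, and \eqref{eqBdry} holds for both one-sided derivatives. It suffices to prove the estimate for all smaller radii, so we may assume that $\lambda$ is continuous on the closure of $D$. We may also assume $\lambda(z_0)>0$.

Let $z_1=s_1+it_1$ be a maximum point of $(r-|z-z_0|)^2\lambda(z)$. Put $c=\lambda(z_1)$ and $d=\frac12(r-|z_1-z_0|)$. Then
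\[
r^2\lambda(z_0)\leq4d^2c,\qquad\text{and}\qquad\lambda\leq4c\ \text{ on }D_d(z_1).
\]
On $D_d(z_1)$ we therefore have $\Delta\lambda\geq-96K^2c^2$ away from $\R$, while the jump of $\lambda_t$ across $\R$ is at least $-32Kc^{3/2}$. Consider the continuous function
\[
w=\lambda+24K^2c^2|z-z_1|^2+16Kc^{3/2}(|t|-|t_1|).
\]
It satisfies $\Delta w\geq0$ away from $\R$, and the jump of $w_t$ across $\R$ is non-negative. So $\Delta w\geq0$ as a distribution, and $w$ is subharmonic on $D_d(z_1)$. Let $b=\min\{d,(40K\sqrt c)^{-1}\}$. The mean value inequality on $D_b(z_1)$ gives
\[
c=w(z_1)\leq\frac{\mu_u(D)}{\pi b^2}+24K^2c^2b^2+16Kc^{3/2}b\leq\frac{\mu_u(D)}{\pi b^2}+\frac c2.
\]
Hence $b^2c\leq\frac2\pi\mu_u(D)<(40K)^{-2}$. This forces $b=d$, and so
\[
r^2\lambda(z_0)\leq4b^2c\leq\frac8\pi\mu_u(D).\qedhere
\]
\end{proof}

\subsection{Short curves}
We use the Hessian comparison theorem \cite[Ch.~6, Theorem 27]{Pe} in the following form. If $|Sec|\leq K^2$ and $f=d(q,\cdot)$, then wherever $0<f<\min\{i,\pi/K\}$ the function $f$ is smooth and
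\[
K\cot(Kf)\,(g_J-df^2)\leq\hess f\leq K\coth(Kf)\,(g_J-df^2).
\]

\begin{lm}\label{lmTurn}
Let $\gamma:[0,\ell]\to M$ be smooth, with $m:=\max|\gamma'|\leq\epsilon^2/(30K)$. Assume one of the following.
\begin{enumerate}
\item\label{itLoop} $\ell=2\pi$ and $\gamma(0)=\gamma(\ell)$.
\item\label{itArc} $\ell=\pi$, the endpoints of $\gamma$ lie in an $\epsilon$-Lipschitz union $L'$ of components of $L$, and $\gamma'(0)\perp TL$.
\end{enumerate}
Then
\[
m\leq3\int_0^\ell|\nabla_t\gamma'|\,dt.
\]
\end{lm}
\begin{proof}
Denote the integral by $N$. The speed of $\gamma$ varies by at most $N$, so $|\gamma'(0)|\geq m-N$. In particular, we may assume $\gamma'(0)\neq0$. Put
\[
p=\gamma(0),\qquad v=\frac{\gamma'(0)}{|\gamma'(0)|},\qquad q=\exp_p\Big(-\frac v{2K}\Big),\qquad f=d(q,\cdot).
\]
Then $\nabla f(p)=v$. On the ball $W$ of radius $1/(4K)$ about $p$, we have $\frac14<Kf<\frac34$. Therefore
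\[
|\nabla f|=1,\qquad0\leq\hess f\leq5Kg_J\qquad\text{on }W.
\]
The length of $\gamma$ is at most $2\pi m<1/(4K)$, so $\gamma$ stays in $W$, and
\[
(f\circ\gamma)''=\hess f(\gamma',\gamma')+\ip{\nabla f}{\nabla_t\gamma'}\geq-|\nabla_t\gamma'|.
\]
It follows that $(f\circ\gamma)'\geq|\gamma'(0)|-N\geq m-2N$ on $[0,\ell]$. Thus
\begin{equation}\label{eqAdvance}
f(\gamma(\ell))-f(p)\geq\ell(m-2N).
\end{equation}
In case~\ref{itLoop}, the left hand side is zero, and $m\leq2N$.

In case~\ref{itArc}, we have $d_M(p,\gamma(\pi))\leq\pi m<\epsilon$. The Lipschitz condition gives $d_{L'}(p,\gamma(\pi))\leq\pi m/\epsilon<1/(4K)$. As $L'$ is complete, a unit speed geodesic $\alpha$ of $L'$ of length at most $\pi m/\epsilon$ joins $p$ to $\gamma(\pi)$. It stays in $W$. Since $v\perp TL$, we have $(f\circ\alpha)'(0)=0$, and
\[
(f\circ\alpha)''=\hess f(\alpha',\alpha')+\ip{\nabla f}{B(\alpha',\alpha')}\leq6K.
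\]
Hence $f(\gamma(\pi))-f(p)\leq3K(\pi m/\epsilon)^2\leq\pi m/3$. By \eqref{eqAdvance}, we get $m-2N\leq m/3$, that is, $m\leq3N$.
\end{proof}

\subsection{The cylinder inequality}
\begin{proof}[Proof of Theorem~\ref{tmCyl}]
Let $\ell=\pi$ for the strip and $\ell=2\pi$ otherwise. For $|s|\leq a-1$, with $s\geq0$ in the case of the half cylinder, put
\[
\varphi(s)=\int_0^\ell\lambda(s,t)\,dt,\qquad m=m(s)=\max_t|u_t(s,t)|.
\]
The disk of radius $1$ about $(s,t)$ is embedded in $Z$ and meets $\partial\Sigma$ in at most one chord. So Theorem~\ref{tmGrad} gives $m^2\leq\frac8\pi\mu_u(Z)$, whence
\begin{equation}\label{eqSmall}
m\leq\frac{\epsilon^2}{1000K}.
\end{equation}
In view of \eqref{eqPerp}, Lemma~\ref{lmTurn} applies to $\gamma=u(s,\cdot)$. With Cauchy--Schwarz, it yields $\int_0^\ell|\nabla_tu_t|^2dt\geq m^2/(18\pi)$.

Now integrate \eqref{eqInt} in $t$. The term $\int_0^\ell\lambda_{tt}\,dt$ vanishes for the cylinder and the half cylinder. For the strip, it is at most $4Km^3$ by \eqref{eqBdry}. Using \eqref{eqSmall} and $\varphi\leq2\pi m^2$, we obtain
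\[
\varphi''\geq\frac{m^2}{18\pi}-12\pi K^2m^4-4Km^3\geq\frac{m^2}{75}\geq3\kappa^2\varphi,\qquad\kappa:=\frac1{40}.
\]
For the half cylinder, \eqref{eqBdry} also gives $|\varphi'(0)|\leq2Km(0)\varphi(0)\leq\kappa\varphi(0)$.

For $0\leq x\leq a-1$, let $F(x)=\mu_u(I_x)$. Then $F'(x)$ equals $\varphi(x)+\varphi(-x)$ for the cylinder, twice that for the strip, and $2\varphi(x)$ for the half cylinder. In every case, $F$ and $F'$ are non-negative, and
\[
F'''\geq3\kappa^2F',\qquad F(0)=0,\qquad F''(0)+\kappa F'(0)\geq0.
\]
Put $G=F'-\kappa F$ and $P=G'+2\kappa G=F''+\kappa F'-2\kappa^2F$. Then
\[
P'-\kappa P=F'''-3\kappa^2F'+2\kappa^3F\geq0,\qquad P(0)\geq0,
\]
so $P\geq0$. Since $G(0)\geq0$, this implies $G\geq0$. In other words, $e^{-\kappa x}F(x)$ is non-decreasing. For $2\leq T\leq a$, we conclude that
\[
\mu_u(I_{a-T})=F(a-T)\leq e^{-\kappa(T-1)}F(a-1)\leq e^{-T/80}\mu_u(Z).\qedhere
\]
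\end{proof}

\end{document}
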